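\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Tens}{\mathbf{Tens}}
\newcommand{\bP}{\mathbf P}
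\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}


\begin{document}

\title[Lifting weakly group-theoretical fusion categories]{Lifting weakly group-theoretical fusion categories and Hopf algebras to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weakly group-theoretical fusion category in odd characteristic lifts functorially to characteristic zero, whether or not its global dimension vanishes. The same holds for every fusion category that is Morita equivalent to an iterated graded extension of one of nonzero global dimension. This extends the lifting theorems of Etingof and Gelaki (semisimple and cosemisimple Hopf algebras) and of Etingof, Nikshych and Ostrik (nonzero global dimension). In every positive characteristic, we also prove Ocneanu rigidity for this class and Kaplansky's fifth conjecture for weakly group-theoretical semisimple Hopf algebras.
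\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A fusion category over $k$ is \emph{separable} if its global dimension is nonzero. Separable categories lift to characteristic zero, and only finitely many have a given Grothendieck ring \cite[\S9]{ENO1}. For the representation category of a semisimple Hopf algebra, separability means that the Hopf algebra is also cosemisimple. Such Hopf algebras lift and have an involutive antipode \cite{EG}, and there are finitely many in each dimension \cite{St}. It is an open problem whether these three statements hold without cosemisimplicity. The one about the antipode is the remaining case of Kaplansky's fifth conjecture.

This paper removes the separability hypothesis for all fusion categories built from separable ones by graded extensions and Morita equivalence, and in particular for all weakly group-theoretical categories. We prove a lifting theorem in odd characteristic (Theorem~\ref{T:lifting}) and a finiteness theorem in all characteristics (Theorem~\ref{T:finite}), and we apply them to Hopf algebras (Theorem~\ref{T:hopf}). We do not settle the problems for arbitrary semisimple Hopf algebras; see Remark~\ref{R:limits}.

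\subsection{A lifting theorem}

\begin{definition}\label{D:tower}
A \emph{tower} over $k$ is a fusion category $\cA$ with a chain of fusion subcategories
\[
\cA_0\subseteq\cA_1\subseteq\dots\subseteq\cA_n=\cA
\]
such that $\cA_0$ is separable and each $\cA_i$ with $i\geq1$ is faithfully graded by a finite group, with trivial component $\cA_{i-1}$. A fusion category is \emph{weakly separable} if it is tensor equivalent to $\Fun_{\cA}(\cM,\cM)$ for a tower $\cA$ and an indecomposable semisimple $\cA$-module category $\cM$.
\end{definition}

The grading groups may have order divisible by $p$. Requiring $\cA_0=\Vect$ gives the \emph{nilpotent} and the \emph{weakly group-theoretical} fusion categories, as in \cite{ENO3}. A \emph{lift} of a fusion category to a local ring with residue field $k$ is a monoidal category over that ring, with finite free modules of morphisms, that reduces to the given one.

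\begin{theorem}[Lifting]\label{T:lifting}
Let $p$ be odd. There is a valuation ring $\cO$ of characteristic zero with residue field $k$, integral over the Witt ring $W(k)$, and for every weakly separable fusion category $\cC$ over $k$ a lift $\wt\cC$ to $\cO$, such that
\begin{enumerate}
\item\label{TI:modules} every semisimple $\cC$-module category lifts to a $\wt\cC$-module category, uniquely up to equivalence; and
\item\label{TI:functors} for all weakly separable $\cC$ and $\cD$, reduction
\[
\Tens(\wt\cC,\wt\cD)\to\Tens(\cC,\cD)
\]
is an equivalence between the groupoids of tensor functors.
\end{enumerate}
In particular, $\cC$ lifts to a discrete valuation ring that is finite over $W(k)$.
\end{theorem}

\begin{remark}[Known results]
For separable categories, existence of lifts is \cite[Thm.~9.3]{ENO1}, which builds on the Hopf algebra case \cite[Thms.~2.1 and 2.2]{EG}. Faithfulness of these lifts is proved in \cite{Et}. The proofs of existence rest on the vanishing of Davydov--Yetter or bialgebra cohomology. That vanishing already fails for $\Vect_G$ when $p$ divides $|G|$, where the cohomology is $H^*(G,k)$. The pointed categories $\Vect_G^\omega$ nevertheless lift, by taking Teichm\"uller representatives of $\omega$. This observation is the model for our construction.
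\end{remark}

A general associator has no Teichm\"uller representative. We choose the base ring instead so that the principal units are invisible to the cohomology of finite groups. The proof of Theorem~\ref{T:lifting}, completed in Section~\ref{S:canonical}, has four steps.
\begin{enumerate}
\item We construct $\cO$ so that its group $1+\fm$ of principal units is a $\QQ$-vector space (Lemma~\ref{L:ring}). Only this step needs $p$ to be odd.
\item For a separable category, we show that the lifts of a module category form an Eilenberg--MacLane space $K(U,2)$, where $U$ is a power of $1+\fm$ (Proposition~\ref{P:separable}).
\item Module categories over a graded extension are homotopy fixed points of a finite group. Passing to fixed points preserves the property of being a $K(U,2)$ with $U$ a $\QQ$-vector space, so this property holds for all lifted towers (Proposition~\ref{P:tower-modules}).
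\item We apply this to bimodule categories to lift a tower one stage at a time (Proposition~\ref{P:tower-lifts}), and then pass to Morita duals.
\end{enumerate}
The homotopy-theoretic description of graded extensions in step (4) is due to Etingof, Nikshych and Ostrik \cite{ENO2}. The description of their module categories in step (3) is due to Galindo \cite{Ga} and to Meir and Musicantov \cite{MM}.

\subsection{Finiteness}
The next result is Ocneanu rigidity for weakly separable categories. It includes $p=2$.

\begin{theorem}[Finiteness]\label{T:finite}
For every $N$, there are finitely many weakly separable fusion categories over $k$ of Frobenius--Perron dimension at most $N$, up to tensor equivalence. Each has finitely many indecomposable semisimple module categories.
\end{theorem}

\subsection{Applications to Hopf algebras}
We call a semisimple Hopf algebra $H$ weakly separable, or weakly group-theoretical, if $\Rep(H)$ is so.

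\begin{theorem}[Hopf algebras]\label{T:hopf}
Let $H$ be a weakly separable semisimple Hopf algebra over $k$ with antipode $S$.
\begin{enumerate}
\item\label{TI:hopf-lift} If $p$ is odd, then $H$ is the reduction of a Hopf algebra $\wt H$ over $\cO$ that is a product of matrix algebras over $\cO$. These lifts can be chosen so that every homomorphism between two such Hopf algebras lifts uniquely.
\item\label{TI:hopf-antipode} If $p$ is odd, or if $H$ is weakly group-theoretical, then $S^2=\id$. In these cases $H$ is cosemisimple if and only if $p\nmid\dim H$.
\item\label{TI:hopf-finite} There are finitely many such $H$ of each dimension, up to isomorphism.
\end{enumerate}
\end{theorem}

Kaplansky's fifth conjecture was known in characteristic zero \cite{LR1,LR2}, for cosemisimple $H$ \cite{EG}, and for $p$ large relative to $\dim H$ \cite{So,EG}. Triangular semisimple Hopf algebras are classified in all characteristics in \cite{EOV}. Part~\eqref{TI:hopf-antipode} imposes no relation between $p$ and $\dim H$.

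\begin{remark}[What is not proved]\label{R:limits}
We do not know whether every semisimple Hopf algebra is weakly separable. Some fusion categories are not (Remark~\ref{R:verlinde}). For $p=2$, we do not decide whether weakly separable categories lift. Theorem~\ref{T:lifting}\eqref{TI:functors} is false for $p=2$: the identity of $\Vect_{\ZZ/2}$ has no nontrivial tensor automorphism over $k$, whereas the identity of any lift has one.
\end{remark}

\subsection{Overview}
Section~\ref{S:split} sets up module categories and graded extensions over a henselian local ring. Sections~\ref{S:modules} and~\ref{S:canonical} contain the proof of the lifting theorem and its first consequences. Section~\ref{S:finite} proves finiteness. Section~\ref{S:antipode} treats the antipode by an argument that uses no lifting.

\subsection{Conventions and recollections}\label{SS:conventions}
We follow \cite{EGNO} for tensor categories. Semisimple categories have finitely many simple objects, and $\cA^{\op}$ is $\cA$ with the reversed tensor product. We identify $2$-groupoids with homotopy $2$-types, and all fibers are homotopy fibers. We use the following facts about a separable fusion category $\cA$ over $k$.
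\begin{enumerate}
\item[(S1)] $\cA$ lifts to $W(k)$ \cite[Thm.~9.3]{ENO1}.
\item[(S2)] $\Fun_{\cA}(\cM,\cN)$ is semisimple for all semisimple $\cA$-module categories $\cM$ and $\cN$; see \cite[Thm.~2.16 and \S9.1]{ENO1} or \cite[\S\S2.5--2.6]{DSS}.
\item[(S3)] $\cA$ has finitely many semisimple module categories of each rank, and finitely many separable categories share its Grothendieck ring \cite[Thms.~2.28 and 2.31, Cor.~2.35 and \S9.1]{ENO1}.
\end{enumerate}

\section{Split categories and graded extensions}\label{S:split}

In this section, $R$ is a henselian local ring with residue field $k$. The material is standard over a field, and we check that it carries over to $R$.

\subsection{Split categories}
We work in the $(2,1)$-category of small, additive, idempotent complete $R$-linear categories. It has all colimits, and its tensor product $\boxtimes$ preserves them in each variable. The usual calculus of modules, bimodules and relative tensor products is therefore available \cite[\S\S4.3--4.4]{Lu}. It commutes with the reduction $\cM\mapsto\cM_k$.

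We call $\cM$ \emph{flat} if it is equivalent to the category $\proj(\Lambda)$ of finitely generated projective modules over an $R$-algebra $\Lambda$ that is finite and free as an $R$-module. Then $\cM_k=\proj(\Lambda\otimes_Rk)$. We call $\cM$ \emph{split} if we can take $\Lambda=R^r$. Over $k$, split means semisimple. A lift of a semisimple category will always be a flat one.

\begin{lemma}\label{L:split}
\leavevmode
\begin{enumerate}
\item\label{LI:split} A flat category is split if and only if its reduction is semisimple.
\item\label{LI:equiv} A functor between flat categories is an equivalence if and only if its reduction is.
\item\label{LI:monad} Let $T$ be an $R$-linear monad on a split category. If the category of $T_k$-modules is semisimple, then the category of $T$-modules is split and reduces to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Lambda\otimes_Rk$ is a product of matrix algebras. As $R$ is henselian, a system of matrix units lifts to $\Lambda$. By Nakayama's lemma, $\Lambda$ is a product of matrix algebras over $R$. This proves \eqref{LI:split}. In a flat category, morphisms lift, and a morphism is invertible if its reduction is. Together with Nakayama's lemma for the modules of morphisms, this proves \eqref{LI:equiv}.

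A linear monad on $\proj(R^r)$ has the form $\Lambda\otimes_{R^r}-$ for a homomorphism $R^r\to\Lambda$ of finite free $R$-algebras. Its modules are the $\Lambda$-modules that are finite and free over $R$. Under the hypothesis of \eqref{LI:monad}, $\Lambda$ is a product of matrix algebras over $R$, so these modules form $\proj(\Lambda)$.
\end{proof}

A \emph{(multi)fusion category over $R$} is a split monoidal category whose reduction is a (multi)fusion category. It is automatically rigid. Indeed, lift an evaluation and a coevaluation. Both zigzag composites are invertible, and we can correct the evaluation so that one is the identity. The other is then an invertible idempotent, hence also the identity. Below, sums over $x$ run over the lifts of the simple objects.

\begin{lemma}\label{L:functors}
Let $\cA$ be a fusion category over $R$ and let $\cM$ and $\cN$ be split $\cA$-modules. If $\Fun_{\cA_k}(\cM_k,\cN_k)$ is semisimple, then $\Fun_{\cA}(\cM,\cN)$ is split and reduces to it.
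\end{lemma}

\begin{proof}
The category $\Fun(\cM,\cN)$ is split. Let $x^\vee$ be the dual of $x$ for which $x^\vee\otimes-$ is right adjoint to $x\otimes-$. Consider the monad
\[
T(F)=\bigoplus_x x\otimes F(x^\vee\otimes-)
\]
on $\Fun(\cM,\cN)$. A $T$-module structure on $F$ is a natural, associative and unital family of maps $x\otimes F(m)\to F(x\otimes m)$. Such maps are invertible because $\cA$ is rigid. Thus $T$-modules are module functors, and Lemma~\ref{L:split}\eqref{LI:monad} applies.
\end{proof}

We write $\Mod(\cA)$ for the $2$-groupoid of split left $\cA$-modules, module equivalences and their isomorphisms.

\subsection{Relative tensor products}
Let $\cA$ be a fusion category over $R$, let $\cM$ be a right $\cA$-module and let $\cN$ be a left $\cA$-module. Then $\cM\boxtimes_{\cA}\cN$ is the additive and idempotent completion of the \emph{ladder category} (cf.\ \cite{BBJ}), which has objects $m\boxtimes n$ and morphisms
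\begin{equation}\label{E:ladder}
\Hom(m\boxtimes n,m'\boxtimes n')=\bigoplus_x\Hom(m,m'\otimes x)\otimes_R\Hom(x\otimes n,n').
\end{equation}
Indeed, a balanced functor $B$ sends $f\otimes g$ to the composite
\[
B(m,n)\to B(m'\otimes x,n)\cong B(m',x\otimes n)\to B(m',n').
\]
Conversely, the tautological morphism $(m\otimes x)\boxtimes n\to m\boxtimes(x\otimes n)$ is invertible by rigidity, so every functor out of the ladder category is balanced. By \eqref{E:ladder}, the relative tensor product of two flat modules is flat.

\subsection{Gradings}
To treat extensions and Morita equivalences together, we allow gradings by a finite connected groupoid $\Gamma$. A \emph{$\Gamma$-graded category} will mean a multifusion category $\cE=\bigoplus_\gamma\cE_\gamma$ over $R$, graded by the arrows of $\Gamma$, such that every $\cE_\gamma$ is nonzero and the component $\cE_i$ at the identity of each object $i$ is a fusion category. When $\Gamma$ has two objects and no nontrivial automorphisms, we call $\cE$ a \emph{Morita context} between $\cE_1$ and $\cE_2$.

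\begin{lemma}\label{L:graded}
Let $\cE$ be a $\Gamma$-graded category and let $\gamma\colon j\to i$ be an arrow.
\begin{enumerate}
\item\label{LI:strong} For every arrow $\delta$ with target $j$, the functor $\cE_\gamma\boxtimes_{\cE_j}\cE_\delta\to\cE_{\gamma\delta}$ is an equivalence.
\item\label{LI:morita} The functor $\cE_\gamma\boxtimes_{\cE_j}-$ preserves split modules. It gives an equivalence $\Mod(\cE_j)\simeq\Mod(\cE_i)$ that commutes with reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:ladder} and Lemma~\ref{L:split}, we may assume that $R=k$. Let $a,a'\in\cE_\gamma$ and $b,b'\in\cE_\delta$. Taking duals on the appropriate sides and using that $\cE_j$ is semisimple, we find
\begin{align*}
\Hom(a\boxtimes b,a'\boxtimes b')
&=\bigoplus_x\Hom(a'^*\otimes a,x)\otimes\Hom(x,b'\otimes b^*)\\
&=\Hom(a'^*\otimes a,b'\otimes b^*)=\Hom(a\otimes b,a'\otimes b').
\end{align*}
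So the functor in \eqref{LI:strong} is fully faithful. Fix $a\neq0$. The unit of $\cE_i$ is a summand of $a\otimes a^*$, so every $c\in\cE_{\gamma\delta}$ is a summand of $a\otimes(a^*\otimes c)$. This proves \eqref{LI:strong}.

Let $\cN$ be a semisimple $\cE_j$-module and put $\cN'=\cE_\gamma\boxtimes_{\cE_j}\cN$. By \eqref{LI:strong}, we have functors $U=a^*\boxtimes-\colon\cN'\to\cN$ and $V=a\boxtimes-\colon\cN\to\cN'$. The identity is a summand of $VU\cong(a\otimes a^*)\otimes-$. Every morphism $f$ in $\cN$ is regular, that is, $f=fgf$ for some $g$. Regularity is preserved by functors and by retracts, so every morphism in $\cN'$ is regular. The endomorphism algebras of $\cN'$ are finite dimensional, hence semisimple. By \eqref{LI:strong}, tensoring with $\cE_{\gamma^{-1}}$ gives the inverse equivalence.
\end{proof}

The following is the formal part of the theories in \cite{ENO2,Ga,MM}.

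\begin{proposition}\label{P:clifford}
Let $\cA$ be a fusion category over $R$, faithfully graded by a finite group $G$, and let $\cB=\cA_e$.
\begin{enumerate}
\item\label{PI:extension} The assignment $g\mapsto\cA_g$ is a monoidal functor from $G$ to $\cB$-bimodules. Conversely, the direct sum of the values of any such monoidal functor is a $G$-graded monoidal category with trivial component $\cB$, and this construction recovers $\cA$.
\item\label{PI:fixed} For the induced action of $G$ on $\Mod(\cB)$, we have $\Mod(\cA)\simeq\Mod(\cB)^{hG}$.
\end{enumerate}
These constructions commute with reduction.
\end{proposition}

\begin{proof}
Direct sums are coproducts and are preserved by $\boxtimes_{\cB}$. Hence a $G$-graded algebra in $\cB$-bimodules is the same as a lax monoidal functor from $G$. For $\cA$, the structure maps of this functor are equivalences by Lemma~\ref{L:graded}\eqref{LI:strong}. This proves \eqref{PI:extension}, and $G$ acts on $\Mod(\cB)$ by Lemma~\ref{L:graded}\eqref{LI:morita}.

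Likewise, an extension of a $\cB$-module structure on $\cN$ to an $\cA$-module structure is a family of $\cB$-module functors $\alpha_g\colon\cA_g\boxtimes_{\cB}\cN\to\cN$ with coherent associativity and unit isomorphisms. For every $g$, the composite $\alpha_g\circ(\cA_g\boxtimes_{\cB}\alpha_{g^{-1}})$ is an equivalence. Since $\cA_g$ is an invertible bimodule, every $\alpha_g$ has both a left and a right inverse. The family is therefore exactly a homotopy fixed point structure on $\cN$.
\end{proof}

\section{Lifting module categories}\label{S:modules}

In this section and the next, $p$ is odd. We construct $\cO$ and describe the space of lifts of a module category over a tower.

\subsection{The base ring}

\begin{lemma}\label{L:ring}
There is an algebraic extension $E$ of $K=W(k)[1/p]$ such that, if $\cO$ is its valuation ring and $\fm$ is the maximal ideal, then the multiplicative group $1+\fm$ is a $\QQ$-vector space.
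\end{lemma}

\begin{proof}
Let $\zeta\in\overline K$ be a primitive $p$th root of unity. Since $p$ is odd, $\zeta\notin K$. By Zorn's lemma, there is a field $K\subseteq E\subseteq\overline K$ that is maximal subject to $\zeta\notin E$.

Suppose that $a\in E$ is not a $p$th power. Then $E(a^{1/p})$ has degree $p$ over $E$, and it contains $\zeta$ by maximality. So $[E(\zeta):E]$ divides both $p$ and $p-1$, contradicting $\zeta\notin E$. Thus every element of $E^\times$ has a unique $p$th root in $E$. The root of an element of $1+\fm$ lies in $1+\fm$, because $k$ has characteristic $p$. For $n$ prime to $p$, the $n$th power map on $1+\fm$ is bijective by Hensel's lemma.
\end{proof}

We fix such a ring $\cO$. It is a filtered union of discrete valuation rings finite over $W(k)$. In particular, it is henselian with residue field $k$.

\subsection{Rational gerbes}

\begin{definition}
A map of spaces is a \emph{rational gerbe} if each of its fibers is a $K(U,2)$ for some $\QQ$-vector space $U$. A fusion category $\cA$ over $\cO$ is \emph{well lifted} if $\Mod(\cA)\to\Mod(\cA_k)$ is a rational gerbe.
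\end{definition}

A rational gerbe has nonempty connected fibers, so it is bijective on $\pi_0$.

\begin{lemma}\label{L:gerbe}
Let $G$ be a finite group.
\begin{enumerate}
\item\label{LI:sections} Consider a fibration over $BG$ with fiber $K(U,n)$, where $U$ is a $\QQ$-vector space and $n\geq2$. Its space of sections is a $K(U^G,n)$.
\item\label{LI:hG} If $X\to Y$ is a $G$-equivariant rational gerbe, then $X^{hG}\to Y^{hG}$ is a rational gerbe.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^i(G,U)=0$ for $i>0$. The obstruction to a section lies in $H^{n+1}(G,U)$, and $\pi_i$ of the space of sections is $H^{n-i}(G,U)$. This proves \eqref{LI:sections}. A point of $Y^{hG}$ is a section $BG\to Y_{hG}$. The fiber of $X^{hG}$ over it is the space of sections of the pullback of $X_{hG}\to Y_{hG}$ to $BG$. So \eqref{LI:hG} follows from \eqref{LI:sections}.
\end{proof}

\subsection{The separable case}

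\begin{proposition}\label{P:separable}
Let $\cA_W$ be a fusion category over $W(k)$ with separable reduction. Then its base change $\cA$ to $\cO$ is well lifted.
\end{proposition}

\begin{proof}
Fix a semisimple $\cA_k$-module $\cM$, and let $X$ be the fiber of $\Mod(\cA)$ over it.

\textbf{Step 1: $X$ is nonempty.} By \cite{Os}, $\cM$ is the category of right modules over an algebra $B$ in $\cA_k$. The category of $B$-bimodules is semisimple by (S2). Free bimodules are projective, so the Hochschild complex $\Hom(B^{\otimes\bullet},B)$ computes Ext groups in this category. It is thus exact in positive degrees.

Lift the object $B$ to $\wt B\in\cA_W$. The obstruction to lifting an associative multiplication on $\wt B$ from $W(k)/p^n$ to $W(k)/p^{n+1}$ is a Hochschild class of degree $3$, so it vanishes. In the limit we obtain an associative multiplication on $\wt B$. It has a unit. Indeed, let $e\colon\mathbf 1\to\wt B$ lift the unit of $B$. Left multiplication $L_e$ is invertible, and $e'=L_e^{-1}e$ satisfies $L_eL_{e'}=L_e$, so $e'$ is a left unit. A right unit is found in the same way. By Lemma~\ref{L:split}\eqref{LI:monad}, the right $\wt B$-modules in $\cA$ form a split $\cA$-module that lifts $\cM$.

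\textbf{Step 2: paths in $X$.} Let $\cM'$ and $\cM''$ be two lifts of $\cM$. By (S2) and Lemma~\ref{L:functors}, $\Fun_{\cA}(\cM',\cM'')$ is split with reduction $\Fun_{\cA_k}(\cM,\cM)$. Every lift of the object $\id_{\cM}$ is an equivalence by Lemma~\ref{L:split}\eqref{LI:equiv}. So the space of paths from $\cM'$ to $\cM''$ in $X$ is the groupoid of lifts of this object.

In a split category, the lifts of an object form a nonempty connected groupoid. The object $\id_{\cM}$ is a sum of $s$ pairwise non-isomorphic simple objects, one for each indecomposable summand of $\cM$. The automorphisms of a lift that reduce to the identity therefore form the group $(1+\fm)^s$. Hence $X$ is a $K((1+\fm)^s,2)$, and we conclude by Lemma~\ref{L:ring}.
\end{proof}

\subsection{Towers}
A \emph{tower over $\cO$} is a fusion category over $\cO$ with a chain $\cA_0\subseteq\dots\subseteq\cA_n$ of faithfully graded extensions, in which $\cA_0$ is as in Proposition~\ref{P:separable}. Over both $k$ and $\cO$, the opposite of a tower is a tower. So is the product of two towers, by the chain
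\[
\cA_0\boxtimes\cB_0\subseteq\dots\subseteq\cA_n\boxtimes\cB_0\subseteq\dots\subseteq\cA_n\boxtimes\cB_m
\]
and the multiplicativity of the global dimension.

\begin{proposition}\label{P:tower-modules}
Every tower over $\cO$ is well lifted.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from Proposition~\ref{P:separable}. Let $G$ be the grading group of $\cA_n$. By Proposition~\ref{P:clifford}\eqref{PI:fixed}, the reduction map for $\cA_n$ is obtained from the one for $\cA_{n-1}$ by taking homotopy fixed points of $G$. Now apply Lemma~\ref{L:gerbe}\eqref{LI:hG}.
\end{proof}

\section{Canonical lifts}\label{S:canonical}

We now construct the lifts of Theorem~\ref{T:lifting}, first for towers and then for their Morita duals. We end with the consequences for braidings and Hopf algebras.

\subsection{Lifting a tower}

\begin{proposition}\label{P:tower-lifts}
Every tower over $k$ is the reduction of a tower over $\cO$.
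\end{proposition}

\begin{proof}
The bottom stage lifts by (S1). By induction, we may assume that $\cA$ is faithfully graded by $G$ and that $\cB=\cA_e$ is the reduction of a tower $\wt\cB$ over $\cO$.

Let $\bP\subseteq\Mod(\cB\boxtimes\cB^{\op})$ be the union of the components of the bimodules $\cA_g$. By Lemma~\ref{L:graded}\eqref{LI:strong}, $\bP$ is a grouplike monoidal $2$-groupoid under $\boxtimes_{\cB}$. Let $\wt\bP$ be its preimage in $\Mod(\wt\cB\boxtimes\wt\cB^{\op})$. The relative tensor product of two objects of $\wt\bP$ is flat and has reduction in $\bP$, so it is split by Lemma~\ref{L:split}\eqref{LI:split}. Thus $\wt\bP$ is monoidal, and $\wt\bP\to\bP$ is a monoidal map.

By Proposition~\ref{P:tower-modules} for the tower $\wt\cB\boxtimes\wt\cB^{\op}$, this map is a rational gerbe. In particular, it is bijective on $\pi_0$, so $\wt\bP$ is grouplike. The fiber of $B\wt\bP\to B\bP$ is then a $K(U,3)$ for a $\QQ$-vector space $U$.

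The monoidal functor $g\mapsto\cA_g$ gives a pointed map $BG\to B\bP$. By Lemma~\ref{L:gerbe}\eqref{LI:sections}, it lifts to $B\wt\bP$. The lift can be taken to be pointed, as the fiber is connected. Looping gives a monoidal functor $g\mapsto\wt\cA_g$ whose reduction is equivalent to the given one. By Proposition~\ref{P:clifford}\eqref{PI:extension}, $\bigoplus_g\wt\cA_g$ is a split $G$-graded extension of $\wt\cB$ with reduction $\cA$.
\end{proof}

\subsection{Lifting a Morita dual}
We call a fusion category over $\cO$ \emph{canonical} if there is a Morita context between it and a tower over $\cO$. Opposites of canonical categories are canonical. So are products: given Morita contexts $\cE$ and $\cE'$, use $\bigoplus_\gamma\cE_\gamma\boxtimes\cE'_\gamma$.

\begin{proposition}\label{P:canonical}
Canonical categories are well lifted, and every weakly separable fusion category over $k$ has a canonical lift.
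\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{P:tower-modules} and Lemma~\ref{L:graded}\eqref{LI:morita}.

Let $\cC=\Fun_{\cA}(\cM,\cM)$ be as in Definition~\ref{D:tower}. Lift $\cA$ to a tower $\wt\cA$ by Proposition~\ref{P:tower-lifts}, and lift $\cM$ to a split module $\wt\cM$ by Proposition~\ref{P:tower-modules}. The category $\Fun_{\cA}(\cA\oplus\cM,\cA\oplus\cM)$ has four components: $\cA^{\op}$, $\cC$, $\cM$ and the opposite category of $\cM$. All are semisimple, so it is a Morita context over $k$. By Lemma~\ref{L:functors}, it is the reduction of the split monoidal category
\[
\Fun_{\wt\cA}(\wt\cA\oplus\wt\cM,\wt\cA\oplus\wt\cM).
\]
This is a Morita context between the tower $\wt\cA^{\op}$ and a lift of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lifting}]
Let $\wt\cC$ and $\wt\cD$ be any canonical lifts of $\cC$ and $\cD$. Part~\eqref{TI:modules} holds because $\wt\cC$ is well lifted.

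A tensor functor $F\colon\cC\to\cD$ is the same as a left $\cC$-action on the regular right $\cD$-module. That is, $\Tens(\cC,\cD)$ is the fiber of
\[
\Mod(\cC\boxtimes\cD^{\op})\to\Mod(\cD^{\op})
\]
over $\cD$, and the same is true over $\cO$. Fix $F$. Let $X$ be the space of lifts of the corresponding bimodule ${}_F\cD$, and let $Y$ be the space of lifts of the right module $\cD$. The space of lifts of $F$ is the fiber of $X\to Y$ over $\wt\cD$.

By Proposition~\ref{P:canonical}, applied to $\wt\cC\boxtimes\wt\cD^{\op}$ and to $\wt\cD^{\op}$, both $X$ and $Y$ are connected and have no homotopy groups other than $\pi_2$. In each case, $\pi_2$ consists of the automorphisms of the identity functor that reduce to the identity. As $Y$ is connected, a point of $X$ is equivalent to $\wt\cD$ as a right module. The right module endomorphisms of its identity functor are therefore the scalars $\cO$, and these are also bimodule endomorphisms. So $\pi_2(X)\to\pi_2(Y)$ is the identity of $1+\fm$. Hence $X\to Y$ is an equivalence, and the space of lifts of $F$ is contractible. This proves \eqref{TI:functors}.

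Finally, the associativity and unit constraints of $\wt\cC$ and their inverses have finitely many matrix entries. These lie in a subring of $\cO$ that is a discrete valuation ring finite over $W(k)$.
\end{proof}

Applying the argument to the identity functor shows that any two canonical lifts of $\cC$ are equivalent. So $\wt\cC$ does not depend on the choice of $\cA$ and $\cM$.

\subsection{Application: braidings}

\begin{corollary}\label{C:braiding}
Let $p$ be odd and let $\cC$ be weakly separable. Every braiding on $\cC$ lifts uniquely to $\wt\cC$, and the lift of a symmetric braiding is symmetric.
\end{corollary}

\begin{proof}
By \cite[\S5]{JS}, the set of braidings is the fiber of the restriction map
\[
\Tens(\cC\boxtimes\cC,\cC)\to\Tens(\cC,\cC)\times\Tens(\cC,\cC)
\]
over $(\id,\id)$, and likewise over $\cO$. Since $\wt\cC\boxtimes\wt\cC$ is canonical, Theorem~\ref{T:lifting}\eqref{TI:functors} gives the first claim. The lift of a symmetric braiding and its reverse have the same reduction, so they are equal.
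\end{proof}

\begin{remark}\label{R:verlinde}
For $p=5$, the symmetric fusion category $\mathrm{Ver}_5^+$ has an object of Frobenius--Perron dimension $(1+\sqrt5)/2$ \cite[\S4.3]{EOV}. Symmetric fusion categories in characteristic zero have integral dimensions \cite{De}. By Corollary~\ref{C:braiding}, $\mathrm{Ver}_5^+$ is not weakly separable.
\end{remark}

\subsection{Application: Hopf algebras}

\begin{proof}[Proof of Theorem~\ref{T:hopf}\eqref{TI:hopf-lift} and of \eqref{TI:hopf-antipode} for odd $p$]
Let $\cC=\Rep(H)$, with forgetful functor $\omega$. The canonical lift of $\Vect$ is $\proj(\cO)$, so $\omega$ lifts to a tensor functor $\wt\omega\colon\wt\cC\to\proj(\cO)$. Put
\[
\wt H=\End(\wt\omega)=\prod_x\End_{\cO}(\wt\omega(x)).
\]
The tensor structure and duality make $\wt H$ a Hopf algebra over $\cO$ with reduction $H$. The category $\wt\cC$ is the category of $\wt H$-modules that are finite and free over $\cO$.

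Over both $k$ and $\cO$, Hopf homomorphisms $H_1\to H_2$ correspond to isomorphism classes of pairs consisting of a tensor functor $F\colon\cC_2\to\cC_1$ and a tensor isomorphism $\omega_1F\cong\omega_2$. By Theorem~\ref{T:lifting}\eqref{TI:functors}, they lift uniquely.

The Hopf algebra $\wt H\otimes_{\cO}\overline K$ is semisimple of characteristic zero, so its antipode is an involution \cite{LR1,LR2}. The same then holds for $\wt H$ and for $H$. Finally, a finite dimensional Hopf algebra is semisimple and cosemisimple if and only if $\Tr(S^2)\neq0$ \cite{LR1}, and $\Tr(S^2)=\dim H$ when $S^2=\id$.
\end{proof}

\section{Finiteness}\label{S:finite}

In this section we work over $k$, and $p$ is arbitrary. We use the following observation. If a finite group $G$ of order $n$ acts on $U=(k^\times)^s$, then $H^i(G,U)$ is finite for $i>0$. Indeed, $U$ is divisible and $H^i(G,U)$ is killed by $n$, so it is a quotient of the finite group $H^i(G,U[n])$.

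\begin{proposition}\label{P:finite-modules}
A tower $\cA$ over $k$ has finitely many semisimple module categories of each rank, and $\pi_1\Mod(\cA)$ is finite at every base point.
\end{proposition}

\begin{proof}
Suppose first that $\cA$ is separable. The first claim is (S3). The group $\pi_1$ at $\cM$ consists of the classes of invertible objects in $\Fun_{\cA}(\cM,\cM)$. This is a multifusion category by (S2), so the group is finite.

In general, we use induction and write $\Mod(\cA)=\Mod(\cB)^{hG}$ as in Proposition~\ref{P:clifford}. Restriction to $\cB$ preserves the rank. It therefore suffices to show that $X^{hG}$ has finite $\pi_0$ and finite fundamental groups for each $G$-stable component $X$ of $\Mod(\cB)$. The group $\pi_1(X)$ is finite by induction. We have $\pi_2(X)=(k^\times)^s$, where $s$ is the number of indecomposable summands of the module.

The homotopy fixed points of the truncation $\tau_{\leq1}X$ form a groupoid with finitely many isomorphism classes and finite automorphism groups. A nonempty fiber of $X^{hG}\to(\tau_{\leq1}X)^{hG}$ has $\pi_0\cong H^2(G,\pi_2X)$ and $\pi_1\cong H^1(G,\pi_2X)$. Both are finite.
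\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
We first show that there are finitely many towers with $\FPdim(\cA)\leq N$. The rank and the fusion coefficients of $\cA_0$ are at most $N$, so (S3) leaves finitely many choices for $\cA_0$. After omitting trivial gradings, there are at most $\log_2N$ further stages, with groups of order at most $N$.

Fix a tower $\cB$ and a finite group $G$. A $G$-extension of $\cB$ of dimension at most $N$ determines $\bP\subseteq\Mod(\cB\boxtimes\cB^{\op})$, as in the proof of Proposition~\ref{P:tower-lifts}. The components of $\bP$ are bimodules of rank at most $N$. By Proposition~\ref{P:finite-modules}, there are finitely many choices for $\bP$. The extension is determined by the homotopy class of a pointed map $BG\to B\bP$. The groups $\pi_1(B\bP)$ and $\pi_2(B\bP)$ are finite, $\pi_3(B\bP)=k^\times$, and the higher homotopy groups vanish. By obstruction theory, there are finitely many such classes. So there are finitely many towers.

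Next let $\cM$ be an indecomposable semisimple $\cA$-module and let $m\in\cM$ be simple. Every simple object of $\cM$ occurs in $x\otimes m$ for some simple $x\in\cA$. The length of $x\otimes m$ is at most
\[
\dim\End(x\otimes m)=\dim\Hom(x^*\otimes x\otimes m,m)\leq\FPdim(x)^2 .
\]
So $\cM$ has rank at most $\FPdim(\cA)$, and there are finitely many $\cM$ by Proposition~\ref{P:finite-modules}. As Morita equivalence preserves the Frobenius--Perron dimension \cite[\S7.16]{EGNO}, the first claim follows. The second follows because a Morita equivalence identifies the indecomposable semisimple module categories (Lemma~\ref{L:graded}\eqref{LI:morita}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hopf}\eqref{TI:hopf-finite}]
We have $\FPdim(\Rep(H))=\dim H$, and $H$ is determined by $\Rep(H)$ together with a module category of rank one. Apply Theorem~\ref{T:finite}.
\end{proof}

\section{The square of the antipode}\label{S:antipode}

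It remains to prove Theorem~\ref{T:hopf}\eqref{TI:hopf-antipode} for weakly group-theoretical $H$ when $p=2$. The argument in this section works for every $p$. We show that Frobenius--Perron dimensions reduce to traces on module categories in the sense of Schaumann \cite{Sch}.

\subsection{Weights}
Fix a prime above $p$ in the ring of algebraic integers in $\mathbb C$, and embed its residue field in $k$. Let $v$ be the corresponding valuation. A \emph{weight} on a semisimple category $\cM$ over $k$ is an additive function $t$ on objects such that, for $m$ simple, $t(m)$ is a positive real algebraic number with $v(t(m))=0$.

A weight defines traces $\End(m)\to k$, sending $\id_m$ to the reduction of $t(m)$. Composition followed by the trace pairs $\Hom(m,m')$ perfectly with $\Hom(m',m)$. Let $F\colon(\cM,t)\to(\cN,u)$ be a linear functor, with right and left adjoints $F^R$ and $F^L$. The chain
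\begin{align*}
\Hom(m,F^Rn)&=\Hom(Fm,n)\cong\Hom(n,Fm)^*\\
&=\Hom(F^Ln,m)^*\cong\Hom(m,F^Ln)
\end{align*}
defines an isomorphism $j_F\colon F^R\to F^L$. It is natural in $F$ and compatible with composition. By construction, the composite
\begin{equation}\label{E:dimension}
d(F)\colon\id_{\cM}\to F^RF\xrightarrow{j_F}F^LF\to\id_{\cM}
\end{equation}
acts on a simple object $m$ by the reduction of $u(Fm)/t(m)$.

A weight on a module over a fusion category $\cA$ is \emph{admissible} if
\begin{equation}\label{E:eigen}
t(x\otimes m)=\FPdim(x)\,t(m)\qquad\text{for all }x\in\cA,\ m\in\cM.
\end{equation}
On an indecomposable module, \eqref{E:eigen} has a positive solution that is unique up to a scalar, by the Frobenius--Perron theorem \cite[\S3.4]{EGNO}. It can be taken to have algebraic values.

\begin{proposition}\label{P:weights}
Let $\cA$ be a nilpotent fusion category over $k$.
\begin{enumerate}
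\item\label{PI:weights-exist} Every semisimple $\cA$-module has an admissible weight.
\item\label{PI:weights-linear} If $F$ is an $\cA$-module functor between semisimple modules with admissible weights, then $j_F$ is an isomorphism of $\cA$-module functors.
\end{enumerate}
\end{proposition}

\begin{proof}
Both claims are clear for $\cA=\Vect$. By induction, we may assume that $\cA$ is faithfully graded by $G$ and that they hold for $\cB=\cA_e$. Each $\cA_g$ is an indecomposable $\cB$-module, so it has an admissible weight $w_g=\lambda_g\FPdim$ with $\lambda_g>0$. We may take $\lambda_e=1$, since $\FPdim(\mathbf 1)=1$.

\textbf{Step 1: transport of weights.} Fix $g$ and let $\Phi=\cA_g\boxtimes_{\cB}-$. By Lemma~\ref{L:graded}, this is an autoequivalence of the $2$-category of semisimple $\cB$-modules, module functors and module natural transformations. We claim that for every such module $\cM$ with admissible weight $t$, there is an admissible weight $t'$ on $\Phi\cM$ with
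\begin{equation}\label{E:transport}
t'(a\boxtimes m)=w_g(a)\,t(m),
\end{equation}
and that for these weights $\Phi(j_F)=j_{\Phi F}$ for all $\cB$-module functors $F$.

Begin with arbitrary admissible weights $t'$ on the modules $\Phi\cM$, taking $w_g$ for the regular module $(\cB,\FPdim)$. By induction, $\Phi(j_F)$ and $j_{\Phi F}$ are both isomorphisms of $\cB$-module functors. They differ by an automorphism $\chi_F$ of $F$, which is natural in $F$ and compatible with composition.

For $m\in\cM$, let $F_m\colon\cB\to\cM$ be the functor $x\mapsto x\otimes m$. If $m$ is simple, then $\chi_{F_m}$ is a nonzero scalar, equal to $d(\Phi F_m)/d(F_m)$. By \eqref{E:dimension}, it is the reduction of
\[
r(a,m)=\frac{t'(a\boxtimes m)}{w_g(a)\,t(m)}
\]
for any simple $a\in\cA_g$. In particular, $v(r(a,m))=0$.

The function $a\mapsto t'(a\boxtimes m)$ satisfies \eqref{E:eigen}, so it is proportional to $w_g$ and $r$ does not depend on $a$. It follows that
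\[
t'(a\boxtimes(x\otimes m))=t'((a\otimes x)\boxtimes m)=\FPdim(x)\,t'(a\boxtimes m).
\]
So $r$ is also constant in $m$ on each indecomposable summand of $\cM$. Rescaling $t'$ on each summand of $\Phi\cM$, we may assume that $r=1$. This is \eqref{E:transport}. Now $\chi_{F_m}=1$ for simple $m$, and hence for all $m$ by naturality. For a general $F$ we have $F\circ F_m\cong F_{F(m)}$, so $\chi_F$ is the identity at every object $m$. This proves the claim.

\textbf{Step 2: normalization.} Apply Step 1 to $(\cA_h,w_h)$. It shows that $\lambda_g\lambda_h\FPdim$ is an admissible weight on $\cA_{gh}$. So $g\mapsto v(\lambda_g)$ is a homomorphism from $G$ to $\QQ$, and it is zero. We may therefore take $w_g=\FPdim$ for all $g$.

\textbf{Step 3: conclusion.} Let $\cM$ be an indecomposable $\cA$-module and let $\cM_0$ be an indecomposable $\cB$-summand. Choose a positive solution $t$ of \eqref{E:eigen} for $\cA$, scaled so that its restriction to $\cM_0$ is a weight. Every indecomposable $\cB$-summand of $\cM$ is the image of $\cA_g\boxtimes_{\cB}\cM_0$ under an action equivalence $\alpha_g$ of Proposition~\ref{P:clifford}. On this summand, $t$ satisfies \eqref{E:transport}, so it agrees with the weight from Step 1. This proves \eqref{PI:weights-exist}.

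Let $F\colon\cM\to\cN$ be as in \eqref{PI:weights-linear}. The equivalences $\alpha_g\colon\Phi\cM\to\cM$ and $\alpha_g\colon\Phi\cN\to\cN$ preserve weights, and the module structure of $F$ identifies $\Phi F$ with $F$. Hence they identify $j_{\Phi F}$ with $j_F$. By Step 1, they identify $\Phi(j_F)$ with $j_F$. This says that $j_F$ commutes with the action of $\cA_g$.
\end{proof}

\subsection{Kaplansky's fifth conjecture}

\begin{proof}[Proof of Theorem~\ref{T:hopf}\eqref{TI:hopf-antipode} for weakly group-theoretical $H$]
Write $\cC=\Rep(H)=\Fun_{\cA}(\cM,\cM)$ with $\cA$ nilpotent. The forgetful functor $\omega$ makes $\Vect$ a right $\cC$-module. By Morita theory \cite[Thm.~7.12.11]{EGNO}, this module is $\Fun_{\cA}(\cM,\cN)$ for a semisimple $\cA$-module $\cN$. Let $f$ be its simple object, so that $f\circ c\cong\omega(c)\otimes f$ for $c\in\cC$.

Choose admissible weights on $\cM$ and $\cN$, and let $t$ be the one on $\cM$. By Proposition~\ref{P:weights}, the isomorphisms $j_F$ form a pivotal structure on the $2$-category of $\cA$-module functors between $\cM$ and $\cN$. For a module functor $F$ with source $\cM$ and $\xi\in\End(F)$, inserting $\xi$ into \eqref{E:dimension} defines a trace $\tr(\xi)\in\End(\id_{\cM})=k$.

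For $c\in\cC$, the function $t\circ c$ satisfies \eqref{E:eigen}, so it is a multiple of $t$. The factor is a positive character of the Grothendieck ring of $\cC$, hence equals $\FPdim(c)$. Thus $\tr(\id_c)$ is the reduction of $\FPdim(c)$. As $\FPdim(c)=\FPdim(c^*)$, the pivotal structure on $\cC$ is spherical.

Moreover, $\tr(\id_f)\neq0$. Indeed, it is a composite of nonzero maps $\mathbf 1\to f^Rf\to\mathbf 1$ in the semisimple category $\cC$, and $\mathbf 1$ has multiplicity $\dim\End(f)=1$ in $f^Rf$.

The pivotal structure on $\Rep(H)$ is given by a grouplike element $\gamma\in H$, and $S^2$ is conjugation by $\gamma^{\pm1}$. Let $\xi\in\End(f\circ c)=\End_k(\omega(c))$. Taking the partial trace over $f$ gives $\xi'\in\End(c)$ with $\tr(\xi')=\tr(\xi)$. Taking the partial trace over $c$ instead gives an endomorphism of $f$. After replacing $\gamma$ by its inverse if necessary, this endomorphism is the scalar $\Tr(\gamma\xi)$. Taking both partial traces shows that $\Tr(\gamma\xi)\tr(\id_f)$ is the trace of $\xi'$ on the other side. Since $\cC$ is spherical, we obtain
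\[
\Tr(\gamma\xi)\tr(\id_f)=\tr(\xi)=\Tr(\xi)\tr(\id_f).
\]
So $\Tr(\gamma\xi)=\Tr(\xi)$ for every representation $c$ and every linear endomorphism $\xi$ of it. Hence $\gamma=1$ and $S^2=\id$. The criterion for cosemisimplicity follows as in Section~\ref{S:canonical}.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[BBJ]{BBJ} D.~Barter, J.~C.~Bridgeman and C.~Jones, \emph{Domain walls in topological phases and the Brauer--Picard ring for $\mathrm{Vec}(\ZZ/p\ZZ)$}, Comm. Math. Phys. \textbf{369} (2019).

\bibitem[De]{De} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002).

\bibitem[DSS]{DSS} C.~L.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. \textbf{268} (2020).

\bibitem[Et]{Et} P.~Etingof, \emph{On faithfulness of the lifting for Hopf algebras and fusion categories}, Algebra Number Theory \textbf{12} (2018); arXiv:1704.07855.

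\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Internat. Math. Res. Notices (1998), no.~16.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005).

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E.~Meir, Quantum Topol. \textbf{1} (2010).

\bibitem[ENO3]{ENO3} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011).

\bibitem[EOV]{EOV} P.~Etingof, V.~Ostrik and S.~Venkatesh, \emph{Computations in symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. IMRN (2017); arXiv:1512.02309.

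\bibitem[Ga]{Ga} C.~Galindo, \emph{Clifford theory for graded fusion categories}, Israel J. Math. \textbf{192} (2012).

\bibitem[JS]{JS} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. \textbf{102} (1993).

\bibitem[LR1]{LR1} R.~G.~Larson and D.~E.~Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988).

\bibitem[LR2]{LR2} R.~G.~Larson and D.~E.~Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988).

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MM]{MM} E.~Meir and E.~Musicantov, \emph{Module categories over graded fusion categories}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem[Os]{Os} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003).

\bibitem[Sch]{Sch} G.~Schaumann, \emph{Traces on module categories over fusion categories}, J. Algebra \textbf{379} (2013).

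\bibitem[So]{So} Y.~Sommerh\"auser, \emph{On Kaplansky's fifth conjecture}, J. Algebra \textbf{204} (1998).

\bibitem[St]{St} D.~\c{S}tefan, \emph{The set of types of $n$-dimensional semisimple and cosemisimple Hopf algebras is finite}, J. Algebra \textbf{193} (1997).

\end{thebibliography}

\end{document}
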